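\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
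\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Atomic decompositions without the classification of links]{Atomic decompositions for $G$-surfaces without the classification of Sarkisov links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elagin, Schneider and Shinder that derived categories of smooth projective $G$-surfaces have semi-orthogonal decompositions which are canonical up to mutation and compatible with the minimal model program and with passing to subgroups. We obtain the same decompositions, for any group and in any characteristic, and they descend to perfect fields. The main tool is an elementary lemma: a category generated by two transitive blocks of exceptional objects contains no transitive blocks other than their mutations. Together with the Hodge index theorem, it replaces the classification of Sarkisov links and the computation of mutations for each link.
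\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much does a decomposition of the derived category produced by the Minimal Model Program (MMP) depend on the choices made in running the program? Each step $f\colon X\to Y$ of the MMP for surfaces satisfies $\mathrm{R}f_*\cO_X=\cO_Y$, and so gives a semi-orthogonal decomposition
\begin{equation}\label{eq:kernel}
\Db(X)=\langle \ker f_*,\ f^*\Db(Y)\rangle .
\end{equation}
Different runs give different subcategories, and even different numbers of them. Kontsevich conjectured that there are nevertheless decompositions which are canonical up to mutation and respect geometric operations, see \cite[Conjecture 1.1]{ESS}. Related predictions are made by the noncommutative MMP of Halpern-Leistner \cite{HL}, and a cohomological counterpart is the theory of Hodge atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}.

Elagin, Schneider and Shinder \cite{ESS} proved the conjecture for surfaces with a group action, extending work of Auel--Bernardara \cite{AB} and Bernardara--Durighetto \cite{BD}. In this paper we give a simpler proof of their theorem.

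\subsection{Atomic decompositions from the minimal model program}

Fix a group $G$ and an algebraically closed field $\kk$. We consider smooth projective $G$-varieties of dimension at most two, and the action need not be $\kk$-linear. A \emph{rational derived contraction} is a composition of steps of the $G$-MMP. See \S\ref{sec:contractions} for the precise conventions.

\begin{definition}[{\cite[Definition 4.3]{ESS}}]\label{def:theory}
A \emph{$G$-atomic theory} is a choice, for each such variety $X$, of one mutation class of $G$-invariant semi-orthogonal decompositions of $\Db(X)$, called \emph{atomic}, subject to the following condition. If $f\colon X\to Y$ is a rational derived contraction, then some atomic decomposition of $\Db(X)$ has the form
\[
\langle \bK_1,\dots,\bK_r,\ f^*\bB_1,\dots,f^*\bB_s\rangle,
\]
where $\langle\bB_1,\dots,\bB_s\rangle$ is an atomic decomposition of $\Db(Y)$.
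\end{definition}

By a \emph{block} we will always mean a subcategory generated by mutually orthogonal exceptional objects which $G$ permutes \emph{transitively}. The whole theory is given by one rule.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
Run the $G$-MMP on $X$ until the canonical class is nef, decompose $\Db(X)$ by iterating \eqref{eq:kernel}, and split each kernel into two blocks whenever this is possible. Up to mutation, the result does not depend on any choices. These decompositions form a $G$-atomic theory, and for a subgroup $G'\subset G$ every $G$-atomic decomposition can be refined to a $G'$-atomic one.
\end{theorem}

The kernels that split are those of the two-dimensional Mori fibre spaces with $K_X^2\ge5$, and we determine their blocks. It follows that the theory is the one constructed in \cite[Theorems 1.3 and 4.14]{ESS}, see Remark \ref{rem:comparison}.

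The proof in \cite{ESS} factors a birational map into Sarkisov links dominated by a given surface. It then goes through Iskovskikh's classification of links \cite{Isk} and finds a sequence of mutations in each of about twenty cases. Some cases use the computation of Serre functors of residual categories by Kuznetsov--Perry \cite{KP}, or the description of derived Picard groups of hereditary algebras by Miyachi--Yekutieli \cite{MY}. We need none of these results. Our proof has three steps.

First, we show that every block in a category generated by two blocks is obtained from them by mutations (Lemma \ref{lem:two}). Thus the splitting of a kernel is unique, and we never have to follow it through a sequence of mutations.

Second, by induction on the Picard rank and connectedness of the ample cone, it is enough to compare two extremal rays spanning a $K$-negative face (Lemma \ref{lem:connected}). This takes a few lines unless $X$ is a del Pezzo surface of invariant Picard rank two.

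Third, on such a surface it now suffices to find one block of $\cO^\perp$ shared by the two mutation classes. In degree at least $3$ we find it among the line bundles $\cO(-h)$, where $h$ is the class of a conic. In degrees $1$ and $2$ we use the symmetry of the Picard lattice which exchanges the two rays.

\begin{example}
Let $X$ be a cubic surface obtained by blowing up an orbit of six points on $\PP^2$, with exceptional curves $E_i$ and line class $H$. Two mutations of the blow-up decomposition produce the block generated by the $\cO(-h_i)$, where $h_i=H-E_i$. The classes $E_i'=-K_X-h_i$ are six disjoint lines, so they must define the second extremal contraction of $X$. The inverse Serre functor of $\cO^\perp$ takes $\cO(-h_i)$ to a shift of $\cO_{E_i'}(-1)$. Hence the kernel of the second contraction occurs in the mutation class of the first, and Lemma \ref{lem:two} matches the remaining two blocks.
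\end{example}

Several ingredients come from earlier work. The notion of an atomic theory, the decompositions themselves, and the plan of comparing two extremal contractions are due to \cite{ESS}. So are the mutation in Case 2 of \S\ref{sec:reduction} and the idea of using the Serre functor of $\cO^\perp$ in low degree. Pencils of conics and the symmetry $D\mapsto -K-D$ were used to study links by Lin--Shinder--Zimmermann \cite{LSZ}, and they occur in many individual cases in \cite[Appendix A]{ESS}. The decompositions in \S\ref{sec:three} are those of Karpov--Nogin \cite{KN}. Lemma \ref{lem:connected} is an elementary instance of the variation of polarisation by which Hacon--McKernan \cite{HM} and Lamy--Zimmermann \cite{LZ} prove the Sarkisov program. The proof of Lemma \ref{lem:two} adapts the descent by reflections of Bernstein--Gelfand--Ponomarev \cite{BGP}; compare the transitivity theorems of Crawley-Boevey \cite{CB} and Ringel \cite{Rin} for hereditary algebras.

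\subsection{The arithmetic case}

As in \cite{ESS}, the version over non-closed fields follows by Galois descent. We include the argument for completeness.

\begin{theorem}[see Theorem \ref{thm:perfect}]
Over every perfect field there is an atomic theory for varieties of dimension at most two with a linear action of a group. These theories are compatible with subgroups and with algebraic field extensions.
\end{theorem}

\section{Preliminaries}

Until \S\ref{sec:perfect} the field $\kk$ is algebraically closed, of any characteristic. Varieties are smooth, projective, connected and of dimension at most two. We write $K$ for the canonical class when the surface is clear.

\subsection{Group actions and contractions}\label{sec:contractions}

A \emph{$G$-variety} is a variety $X$ on which $G$ acts by automorphisms of schemes, with finite orbits on the real vector space $N_1(X)$. Then $G$ acts on $N_1(X)$ through a finite group, so invariant ample classes exist. A \emph{$G$-morphism} is an equivariant morphism over $\kk$. Put
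\[
\rho^G(X)=\dim N_1(X)^G,\qquad \NE(X)^G=\NE(X)\cap N_1(X)^G .
\]
A non-zero face of the cone $\NE(X)^G$ is \emph{negative} if $K$ is negative on its non-zero elements. We use the cone and contraction theorems in the following form.

\begin{theorem}\label{thm:cone}
Let $X$ be a $G$-surface.
\begin{enumerate}
\item For an invariant ample real class $A$, only finitely many extremal rays $R$ of $\NE(X)^G$ satisfy $(K+A)\cdot R<0$. In particular, negative faces are polyhedral.
\item For a negative face $F$ there is a $G$-morphism $f\colon X\to B$ to a $G$-variety, unique up to isomorphism, such that $f_*\cO_X=\cO_B$ and $F$ is cut out by the pull-back of an invariant ample class. The class $-K$ is $f$-ample. The morphism $f$ is a blow-down of disjoint $(-1)$-curves, or a conic bundle, or the map from a del Pezzo surface to a point.
\end{enumerate}
\end{theorem}

For the trivial group see \cite[Theorems 1.24, 1.28, 3.7]{KM}, and \cite{Tan} for arbitrary characteristic. The general case follows by averaging. Indeed, averaging maps $\NE(X)$ onto $\NE(X)^G$, and each extremal ray of the image comes from an extremal ray. The preimage of a negative face is an invariant negative face, whose contraction is equivariant by uniqueness.

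A singular fibre of a conic bundle consists of two $(-1)$-curves meeting once. The face $F$ of a conic bundle is generated by the fibre class and the sums over orbits of such curves. If an element of $G$ swaps the components of a singular fibre, the corresponding sum is a multiple of the fibre class. Each of the remaining orbits of singular fibres $E_i+E_i'$ gives two orbits $\{E_i\}$ and $\{E_i'\}$ of disjoint $(-1)$-curves, and adds one to $\dim F$.

An \emph{MMP contraction} is the contraction of a negative extremal ray of a $G$-surface, or the map $\PP^1\to\Spec\kk$. It either is the blow-up of a finite orbit, or lowers the dimension, in which case it is called a \emph{Mori fibre space}. A $G$-variety has an MMP contraction if and only if its canonical class is not nef.

A \emph{rational derived contraction} is a composition of MMP contractions and isomorphisms. Equivalently, it is a $G$-morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$ and geometrically rational generic fibre. Indeed, such a morphism is an isomorphism or contracts a $K$-negative curve, and in the second case it factors through an MMP contraction. In particular, the notion is preserved by passing to a subgroup.

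\subsection{Neighbouring extremal rays}

Two negative extremal rays are \emph{neighbours} if they span a two-dimensional face of $\NE(X)^G$. This face is then negative.

\begin{lemma}\label{lem:connected}
Any two negative extremal rays $R,R'$ of a $G$-surface are joined by a finite sequence of negative extremal rays in which consecutive rays are neighbours.
\end{lemma}

\begin{proof}
For an invariant ample real class $A$, let $t(A)>0$ be the maximum of $(-K\cdot z)/(A\cdot z)$ over a compact slice of $\NE(X)^G$. The function $t$ is continuous, and $K+t(A)A$ cuts out a negative face $F_A$.

If $f$ is the contraction of $R$ and $D$ is an invariant ample class on its target, then $A=mf^*D-K$ is ample for $m\gg0$, and $F_A=R$. Choose $A'$ with $F_{A'}=R'$ in the same way, and let $I$ be the segment from $A$ to $A'$. By compactness there is an invariant ample class $A_0$ such that $t(M)M-A_0$ is ample for all $M\in I$. So $K+A_0$ is negative on all the faces $F_M$, $M\in I$, and these faces have finitely many extremal rays in total.

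For each of these rays, the set of $M\in I$ such that $F_M$ contains it is closed. These finitely many closed sets cover the connected set $I$. Hence $R$ and $R'$ are joined by a sequence of rays in which consecutive rays lie in a common face $F_M$. Finally, $F_M$ is a cone over a polytope, and any two vertices of a polytope are joined by a path of edges.
\end{proof}

\subsection{Lines and conics on del Pezzo surfaces}

Let $X$ be a del Pezzo surface of degree $d=K^2$. It is the quadric $\PP^1\times\PP^1$ or the blow-up of $\PP^2$ in $9-d$ points in general position \cite[Chapter IV]{Man}. A birational morphism from $X$ to a surface is the blow-up of distinct points on a del Pezzo surface.

Put $\deg D=-K\cdot D$ for $D\in\Pic X$. A non-zero class of degree at most $0$ is not effective, and an effective divisor of degree $1$ is integral. We call $D$ a \emph{root}, a \emph{line} or a \emph{conic} if $(\deg D,D^2)$ equals $(0,-2)$, $(1,-1)$ or $(2,0)$ respectively. There are two conics on the quadric, three for $d=6$, and five for $d=5$. An object is \emph{acyclic} if all its cohomology groups vanish.

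\begin{lemma}\label{lem:classes}
Let $X$ be a del Pezzo $G$-surface of degree $d$.
\begin{enumerate}
\item If $\alpha$ is a root, then $\cO(\alpha)$ is acyclic. A line is the class of a $(-1)$-curve, and a conic is the fibre class of a conic bundle $X\to\PP^1$.
\item If $d\ge4$ and $h\ne h'$ are conics, then either $h\cdot h'=1$, so that $h-h'$ is a root, or $d=4$ and $h+h'=-K$.
\item If $\rho^G(X)=2$ and there are invariant conics with $h\cdot h'=1$, then $X$ is the quadric.
\item If $d\ge5$ and $X$ has no birational MMP contraction, then either $X$ is the quadric, or $\rho^G(X)=1$ and $d\in\{9,6,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\chi(\cO(\alpha))=0$, and neither $\alpha$ nor $K-\alpha$ is effective. Lines and conics are effective by Riemann--Roch, which settles the case of lines. Suppose that a conic $h$ is negative on an integral curve $E$. Then $E$ is a $(-1)$-curve, and $h-E$ has degree $1$ and positive square. The Hodge index theorem gives $h-E=-K$, so $h\cdot E=0$, a contradiction. Thus $h$ is nef. It cuts out a proper face of $\NE(X)$ containing the class $h$ of square zero, and the contraction of this face is the required conic bundle.

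(2) Apply the Hodge index theorem to $h-h'$ and $h+h'$. It gives $h\cdot h'>0$ and $2d\,(h\cdot h')\le16$, with equality only if $h+h'$ is proportional to $K$.

(3) The two classes span $N_1(X)^G$, so $-K=2h+2h'$. Only the quadric has an even canonical class.

(4) The surfaces $\FF_1$ and of degree $7$ have a $(-1)$-curve preserved by all automorphisms, so they do not occur. If $\rho^G(X)>1$, then every extremal ray defines a Mori conic bundle. Hence $\rho^G(X)=2$, and (2) and (3) apply.
\end{proof}

The next fact is classical. We need it only in \S\ref{sec:explicit}.

\begin{lemma}\label{lem:conicbundle}
Let $X\to B$ be a Mori conic bundle with $K^2\ge5$. Then $B=\PP^1$, and either there are no singular fibres, or $X$ is a del Pezzo surface of degree $6$ or $5$.
\end{lemma}

\begin{proof}
If there are $r$ singular fibres, then $K^2=8-8g(B)-r$. So $B=\PP^1$ and $r\le3$. Assume $r>0$. Let $S$ be any section, and let $S'\neq S$ be its image under an element of $G$ which swaps the components of a singular fibre. The class $S-S'$ is a combination of components of fibres. Therefore $-(S-S')^2=2S\cdot S'-2S^2$ is the number of fibres in which $S$ and $S'$ meet different components. This number is positive, even and at most $3$. Hence $r\ge2$ and $S^2=S\cdot S'-1\ge-1$.

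Blow down one component of each singular fibre to get a Hirzebruch surface $\FF_e$. Changing one choice changes $e$ by one, so we may assume $e>0$. By the bound on $S^2$, we have $e=1$ and the centres avoid the negative section. So $X$ is the blow-up of $\PP^2$ in distinct points $p_0,\dots,p_r$, fibred by the lines through $p_0$. No three of the points are collinear: $p_1,\dots,p_r$ lie in different fibres, and a line through $p_1,p_2,p_3$ would give a section of square $-2$.
\end{proof}

\section{Semi-orthogonal decompositions and blocks}

\subsection{Preliminaries on mutations}

From now on functors are derived. In a semi-orthogonal decomposition (SOD) $\langle\bA_1,\dots,\bA_n\rangle$ we have $\Hom(\bA_j,\bA_i)=0$ for $j>i$. We only consider SODs of admissible subcategories of $\Db(X)$; their components are again admissible \cite{BK}. Inside an SOD, an object or a set of objects stands for the subcategory it generates.

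For an admissible subcategory $\bA$, let $\rL_\bA$ be the projection onto $\bA^\perp$ along $\bA$. Thus $\rL_\bA F\cong F'$ whenever there is a morphism $F\to F'$ with $F'\in\bA^\perp$ and with cone in $\bA$. A \emph{left mutation} replaces adjacent components $\bA,\bB$ by $\rL_\bA\bB,\bA$, and a \emph{right mutation} is the inverse operation. The functor $\rL_\bA\colon\bB\to\rL_\bA\bB$ is an equivalence. We write $\sim$ for the equivalence relation generated by mutations, and use the following standard facts \cite{BK}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A component of an SOD is determined by the others. In particular, two SODs $\langle\bA,\bB\rangle$ and $\langle\bB',\bA\rangle$ of the same category differ by a mutation.
\item\label{M2} If two SODs are mutation-equivalent, then any refinement of the first is mutation-equivalent to the refinement of the second obtained from it by applying the mutation functors. This holds because $\rL_{\langle\bA_1,\bA_2\rangle}\cong\rL_{\bA_1}\rL_{\bA_2}$.
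\item\label{M3} If $\Db(X)=\langle\bA,\bB\rangle$, then $\Db(X)=\langle\bB,\bA\otimes\cO(-K)\rangle$, by Serre duality.
\end{enumerate}

The group $G$ acts on $\Db(X)$ by the functors $g_*$. They are semi-linear, so they preserve dimensions of $\Hom$ spaces. They commute, up to isomorphism, with mutations through invariant subcategories and with pull-backs along $G$-morphisms.

\begin{definition}
A \emph{block} is a subcategory $\bP\subset\Db(X)$ generated by mutually orthogonal exceptional objects $P_1,\dots,P_a$, $a\ge1$, whose isomorphism classes form one $G$-orbit.
\end{definition}

Every object of $\bP$ is a direct sum of shifts of the $P_i$. Hence two blocks with a common non-zero object coincide. Mutations of invariant SODs take blocks to blocks.

We use Orlov's formulas \cite{Orl}. If $f$ is the blow-up of distinct points with exceptional curves $E_i$, then $\ker f_*$ is generated by the mutually orthogonal exceptional sheaves $\cO_{E_i}(-1)$. If $f$ is a $\PP^1$-bundle over $B$, then $\ker f_*=f^*\Db(B)\otimes\cO_f(-1)$. In particular, the kernels of the blow-up of an orbit and of $\PP^1\to\Spec\kk$ are blocks.

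\subsection{Categories generated by two blocks}

\begin{lemma}\label{lem:two}
Let $\bT=\langle\bP,\bQ\rangle$, where $\bP$ and $\bQ$ are blocks. Then every block $\bU\subset\bT$ is a component of an SOD mutation-equivalent to $\langle\bP,\bQ\rangle$. In particular, all SODs of $\bT$ into two blocks are mutation-equivalent.
\end{lemma}

\begin{proof}
Write $\hom(F,F')=\sum_i\dim\Hom(F,F'[i])$. Let $P$, $Q$, $U$ be the direct sums of the generators of the three blocks. Let $a$ and $b$ be the numbers of generators of $\bP$ and $\bQ$, and put $m=\hom(P,Q)$. Consider the decomposition triangle
\[
U_\bQ\to U\to U_\bP\to U_\bQ[1],\qquad U_\bP\in\bP,\quad U_\bQ\in\bQ .
\]
By transitivity, the numbers $x=\hom(U,P_i)$ and $y=\hom(Q_j,U)$ do not depend on $i$ and $j$. Up to shifts of the indecomposable summands, $U_\bP$ is $P^{\oplus x}$ and $U_\bQ$ is $Q^{\oplus y}$. Choose $\langle\bP,\bQ\rangle$ in its mutation class so that the total number $ax+by$ of these summands is minimal. Suppose that $\bU\ne\bP$ and $\bU\neq\bQ$.

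If a non-zero morphism between two objects of a block factors through an object $F$, then one of its matrix entries is an isomorphism, so $F$ has a non-zero direct summand in that block. Now $U$ has no such summand in $\bP$ or $\bQ$, and $U_\bP$ has none in $\bU$. Therefore the maps
\begin{gather*}
\Hom^\bullet(P,U)\to\Hom^\bullet(P,U_\bP),\qquad
\Hom^\bullet(U,Q)\to\Hom^\bullet(U_\bQ,Q),\\
\Hom^\bullet(U_\bP,U)\to\Hom^\bullet(U,U)
\end{gather*}
vanish. The three long exact sequences give
\begin{align*}
\hom(P,U)&=\hom(P,U_\bQ)-\hom(P,U_\bP)=my-ax,\\
\hom(U,Q)&=\hom(U_\bP,Q)-\hom(U_\bQ,Q)=mx-by,\\
\hom(U,U)&=\hom(U_\bQ,U)-\hom(U_\bP,U)=by^2-x(my-ax).
\end{align*}

With respect to $\langle\rL_\bP\bQ,\bP\rangle$, the first component of $U$ is $\rL_\bP U\cong\rL_\bP U_\bQ$, which has $by$ summands, and the second has $\hom(P,U)$ summands. By minimality $\hom(P,U)\ge ax$, that is, $my\ge2ax$. In the same way the right mutation gives $\hom(U,Q)\ge by$, that is, $mx\ge2by$. Hence
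\[
\hom(U,U)=ax^2+by^2-mxy\le0,
\]
which is absurd. This proves the first claim, and the second follows by \ref{M1}.
\end{proof}

\begin{definition}
Let $\bT\subset\Db(X)$ be an invariant admissible subcategory. We say that $\bT$ \emph{splits} if it has an SOD into two blocks, and then we denote such an SOD by $\bT^\sharp$. Otherwise $\bT^\sharp$ is the SOD with the single component $\bT$.
\end{definition}

A block does not split. By Lemma \ref{lem:two}, the SOD $\bT^\sharp$ is well defined up to mutation. Since mutation functors and their inverses preserve blocks, \ref{M2} gives the following.

\begin{corollary}\label{cor:sharp}
If invariant SODs satisfy $\langle\bA,\bB\rangle\sim\langle\bA',\bB'\rangle$, then $\langle\bA^\sharp,\bB^\sharp\rangle\sim\langle\bA'^\sharp,\bB'^\sharp\rangle$. \qed
\end{corollary}

\subsection{Decompositions for del Pezzo surfaces of degree at least five}\label{sec:three}

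\begin{lemma}\label{lem:blowup}
Let $f\colon X\to Y$ be the blow-up of distinct points on a rational surface, with exceptional curves $E_1,\dots,E_n$. Put $E=\sum E_i$ and $\bK=\ker f_*$. For a line bundle $\cL$ pulled back from $Y$ we have
\[
\langle\cL,\{\cL(E_i)\}\rangle\sim\langle\bK,\cL\rangle\sim\langle\cL(E),\bK\rangle\sim\langle\{\cL(E-E_i)\},\cL(E)\rangle .
\]
\end{lemma}

\begin{proof}
The inclusions $\cL\subset\cL(E_i)$ and $\cL(E-E_i)\subset\cL(E)$ have cokernel $\cO_{E_i}(-1)$, and $\cL\subset\cL(E)$ has cokernel $\bigoplus\cO_{E_i}(-1)$. So the four pairs generate the same category. They are semi-orthogonal because $\cO(-E_i)$ and $\cO_{E_i}(-1)$ are acyclic; for the third pair use Serre duality. Now apply \ref{M1}.
\end{proof}

Let $H$ be the hyperplane class of $\PP^2$, and let $\cS(\PP^2)=\langle\cO(-2H),\cO(-H),\cO\rangle$ be Beilinson's decomposition. For $Y=\PP^2$, two applications of the lemma give
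\begin{equation}\label{eq:plane}
\langle\bK,\cO(-2H),\cO(-H)\rangle\sim\langle\cO(E-2H),\ \cO(-H),\ \{\cO(E_i-H)\}\rangle .
\end{equation}

Now let $X$ be the quadric or a del Pezzo surface of degree $6$ or $5$. By Lemma \ref{lem:classes}, the line bundles $\cO(-h)$, where $h$ runs over all conics, are acyclic and mutually orthogonal. Let $\bH_X$ be the category they generate, and define $\bR_X$ by the SOD
\[
\cS(X)=\langle\bR_X,\bH_X,\cO\rangle
\]
of $\Db(X)$. These are the decompositions of \cite{KN}, normalised and derived as in \cite[Lemma 3.15]{ESS}.

\begin{lemma}\label{lem:three}
For the quadric, $\bR_X$ is generated by $\cO(-h_1-h_2)$. In degree $6$ it is generated by two mutually orthogonal line bundles $\cO(-H_1),\cO(-H_2)$ with $H_i^2=1$ and $\deg H_i=3$. In degree $5$ it is generated by one exceptional object.
\end{lemma}

\begin{proof}
For the quadric use the projective bundle formula. Otherwise use \eqref{eq:plane} with $n=3$ or $4$. If $n=3$, the conics are the $H-E_i$, and the classes $H_1=2H-E$ and $H_2=H$ differ by a root. If $n=4$, the conics are the $H-E_i$ and $2H-E$, and it remains to mutate $\cO(-H)$ to the left.
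\end{proof}

Any group $G$ acting on one of these four surfaces permutes the generators of each component of $\cS(X)$. Dividing them into orbits, we get a refinement $\cS_G(X)$ of $\cS(X)$ into blocks. It is the only such refinement, up to the order of mutually orthogonal blocks. The generators form a basis of $\rK_0(X)_\QQ\cong\QQ^2\oplus\Pic(X)_\QQ$, so taking invariants shows that
\begin{equation}\label{eq:count}
\cS_G(X)\text{ consists of }\rho^G(X)+2\text{ blocks.}
\end{equation}
In particular, if $\rho^G(X)=1$, then the three components of $\cS(X)$ are blocks and $\cO^\perp$ splits.

\section{Atomic theories}

\subsection{The construction}

An \emph{MMP chain} for a $G$-variety $X$ is a sequence of MMP contractions
\[
X=X_0\xrightarrow{f_1}X_1\xrightarrow{f_2}\cdots\xrightarrow{f_n}X_n
\]
such that $K_{X_n}$ is nef. So $X_n$ is a point, a curve of positive genus, or a surface with nef canonical class. Chains exist because each contraction lowers the Picard rank. Identifying subcategories with their pull-backs to $X$, we associate with a chain the invariant SOD
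\begin{equation}\label{eq:atomic}
\Db(X)=\langle(\ker f_{1*})^\sharp,\ \dots,\ (\ker f_{n*})^\sharp,\ \Db(X_n)\rangle .
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be any group and $\kk$ an algebraically closed field.
\begin{enumerate}
\item The mutation class $\cA_G(X)$ of \eqref{eq:atomic} does not depend on the chain, and $X\mapsto\cA_G(X)$ is a $G$-atomic theory.
\item For a subgroup $G'\subset G$, every SOD in $\cA_G(X)$ has a refinement in $\cA_{G'}(X)$.
\end{enumerate}
\end{theorem}

We prove (1) in \S\ref{sec:reduction} and \S\ref{sec:ranktwo}, and (2) in \S\ref{sec:explicit}.

\subsection{Atomic theory for surfaces: reduction to rank two}\label{sec:reduction}

Let $X$ be a del Pezzo $G$-surface with $\rho^G(X)=2$. It has two extremal rays. Each is contracted onto $\PP^1$ or onto a del Pezzo surface with $\rho^G=1$. Hence $X$ has exactly two MMP chains, up to isomorphism.

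\begin{proposition}\label{prop:ranktwo}
The two MMP chains of a del Pezzo $G$-surface with $\rho^G=2$ give mutation-equivalent SODs.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(1), assuming Proposition \ref{prop:ranktwo}]
A rational derived contraction $X\to Y$ followed by a chain for $Y$ gives a chain for $X$. So the condition in Definition \ref{def:theory} follows from independence of the chain, which we prove by induction on the Picard rank.

If $\dim X\le1$ or $K_X$ is nef, there is only one chain. Otherwise, by induction, the class of \eqref{eq:atomic} depends only on the ray $R$ contracted by $f_1$. Denote it by $\cA_R$. By Lemma \ref{lem:connected}, it suffices to show that $\cA_R=\cA_{R'}$ for neighbours $R,R'$. Let $\pi\colon X\to B$ be the contraction of the face they span.

\emph{Case 1: $B$ is a surface.} Then $\pi$ is the blow-up of two disjoint orbits. Their exceptional curves give mutually orthogonal blocks $\bK$ and $\bK'$. The two classes are represented by $\langle\bK,\bK',\pi^*\cB\rangle$ and $\langle\bK',\bK,\pi^*\cB\rangle$ with $\cB\in\cA_G(B)$, so they are equal.

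\emph{Case 2: $B$ is a curve.} By \S\ref{sec:contractions}, the two rays contract orbits $\{E_i\}$ and $\{E_i'\}$, where the $E_i+E_i'$ are fibres of $\pi$, and both blow-downs are Mori conic bundles over $B$. Let $\bK,\bK'$ be the kernels of the blow-downs, and $\bT,\bT'$ the kernels of the Mori conic bundles. Thus $\ker\pi_*=\langle\bK,\bT\rangle=\langle\bK',\bT'\rangle$. By \ref{M3},
\[
\Db(X)=\langle\bT,\ \pi^*\Db(B),\ \{\cO_{E_i}\}\rangle .
\]
In the exact sequence
\[
0\to\cO_{E_i'}(-1)\to\cO_{E_i+E_i'}\to\cO_{E_i}\to0
\]
the first term lies in $\ker\pi_*$ and the second in $\pi^*\Db(B)$. So the left mutation of $\{\cO_{E_i}\}$ through $\pi^*\Db(B)$ is $\bK'$, and $\ker\pi_*=\langle\bT,\bK'\rangle$. By \ref{M1},
\[
\langle\bK,\bT\rangle\sim\langle\bT,\bK'\rangle\sim\langle\bK',\bT'\rangle .
\]
Corollary \ref{cor:sharp} gives $\langle\bK,\bT^\sharp\rangle\sim\langle\bK',\bT'^\sharp\rangle$, and hence $\cA_R=\cA_{R'}$.

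\emph{Case 3: $B$ is a point.} This is Proposition \ref{prop:ranktwo}.
\end{proof}

\subsection{Atomic theory for surfaces: del Pezzo surfaces of rank two}\label{sec:ranktwo}

In this subsection $X$ is a del Pezzo $G$-surface of degree $d$ with $\rho^G(X)=2$, and $\bA=\cO^\perp$ is the category of acyclic objects. For a block $\bP\subset\bA$, let $[\bP]$ be the mutation class of the SODs
\[
\langle(\bA\cap\bP^\perp)^\sharp,\ \bP\rangle\sim\langle\bP,\ (\bA\cap{}^\perp\bP)^\sharp\rangle
\]
of $\bA$; they are equivalent by Corollary \ref{cor:sharp}. We say that $[\bP]$ \emph{has three blocks} if $\bA\cap\bP^\perp$ splits. Put
\[
\Phi(F)=\rL_{\cO}(F\otimes\cO(-K)).
\]
Up to shift, $\Phi$ is the inverse Serre functor of $\bA$.

\begin{lemma}\label{lem:rules}
Let $\bP,\bQ\subset\bA$ be blocks.
\begin{enumerate}
\item $\Phi(\bP)$ is a block, and $[\Phi(\bP)]=[\bP]$.
\item If $\bP$ is a component of an SOD of $\bA$ into three blocks, then $[\bP]$ is the class of this SOD.
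\item If $[\bP]$ has three blocks and $\bQ\subset\bP^\perp$, then $[\bQ]=[\bP]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\bA=\langle\bP,\bT\rangle$, then $\bA=\langle\bT,\Phi(\bP)\rangle$ by \ref{M3}. Apply \ref{M1} and Corollary \ref{cor:sharp}.
(2) Mutate the other two blocks to the left of $\bP$. They give a splitting of $\bA\cap\bP^\perp$.
(3) By Lemma \ref{lem:two}, $\bQ$ is a component of a splitting of $\bA\cap\bP^\perp$. Apply (2).
\end{proof}

A \emph{configuration} is a $G$-orbit $\Gamma\subset\Pic X$ of lines or of conics such that the difference of any two distinct members is a root. By Lemma \ref{lem:classes}(1), the line bundles $\cO(-C)$, $C\in\Gamma$, generate a block $\bP_\Gamma\subset\bA$. We write $[\Gamma]$ for $[\bP_\Gamma]$.

We call $\Gamma$ \emph{extremal} if it consists of lines, which are then disjoint, or of a single conic. An extremal configuration defines an equivariant blow-down or conic bundle $f$. Since $\rho^G(X)=2$, it contracts a ray, and conversely the contraction of a ray determines such a configuration. So there are exactly two extremal configurations $\Gamma_1$ and $\Gamma_2$.

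The SOD \eqref{eq:atomic} of the chain defined by $\Gamma_i$ is a member of $[\Gamma_i]$ followed by $\cO$. For a conic bundle with fibre class $h$ this is clear, as the SOD is $\langle(\ker f_*)^\sharp,\cO(-h),\cO\rangle$. For a blow-down $f\colon X\to Y$ the SOD is $\langle\ker f_*,(f^*\cO_Y^\perp)^\sharp,\cO\rangle$, and $[\ker f_*]=[\Gamma_i]$ because
\begin{equation}\label{eq:line}
\Phi(\cO_E(-1))\cong\rL_\cO(\cO_E)\cong\cO(-E)[1]
\end{equation}
for every line $E$. Thus Proposition \ref{prop:ranktwo} says that $[\Gamma_1]=[\Gamma_2]$. We have two ways of changing a configuration without changing its class.

\begin{lemma}\label{lem:toconics}
Let $\Gamma$ be a configuration of lines whose blow-down $Y$ has degree at least $5$. Then $[\Gamma]$ has three blocks, and $[\Gamma]=[\Delta]$ for a configuration of conics $\Delta$ such that $h\cdot E\le1$ for all $h\in\Delta$ and $E\in\Gamma$.
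\end{lemma}

\begin{proof}
We have $\rho^G(Y)=1$. By Lemma \ref{lem:classes}(4) and \eqref{eq:count}, $\cS(Y)$ is defined and consists of blocks. If $Y\ne\PP^2$, then $[\Gamma]$ contains $\langle\ker f_*,\bR_Y,\bH_Y\rangle$, and we take for $\Delta$ the pull-backs of the conics of $Y$. If $Y=\PP^2$, then $[\Gamma]$ contains \eqref{eq:plane}, and we take $\Delta=\{H-E_i\}$. In both cases Lemma \ref{lem:rules}(2) applies.
\end{proof}

\begin{lemma}\label{lem:residual}
Let $\Gamma$ be a configuration and $m\in\{1,2,4\}$. If $\Gamma'=\{-mK-C\mid C\in\Gamma\}$ consists of lines or of conics, then it is a configuration and $[\Gamma']=[\Gamma]$.
\end{lemma}

\begin{proof}
The first claim is clear. By Lemma \ref{lem:rules}(1), it suffices to show that a power of $\Phi$, the same for all $C\in\Gamma$, takes $\cO(mK+C)$ to a shift of $\cO(-C)$.

Let $m=1$. We have $\Phi(\cO(K+C))=\rL_\cO(\cO(C))$. If $C$ is a conic, this is $\cO(-C)[1]$, by the sequence $0\to\cO(-C)\to\cO^{\oplus2}\to\cO(C)\to0$ pulled back from $\PP^1$. If $C$ is a line, it is $\cO_C(-1)$, and we continue by \eqref{eq:line}. This computation is valid for every line or conic $C$. So for $m>1$ it is enough to reach $\cO(K+C)$, which is acyclic by Serre duality.

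For $m=2$ we get at once $\Phi(\cO(2K+C))\cong\cO(K+C)$.

Let $m=4$. As $C$ and $-4K-C$ have degree at most $2$, we have $d=1$ and $C$ is a conic. For $j=2,3$ the line bundle $\cO(jK+C)$ has $\chi=-1$, and $h^0=h^2=0$ for degree reasons, so $h^1=1$. Hence $V=\Phi(\cO(4K+C))$ is the non-split extension of $\cO$ by $\cO(3K+C)$. For $W=V\otimes\cO(-K)$ we get a non-split sequence
\[
0\to\cO(2K+C)\to W\to\cO(-K)\to0 .
\]
Since $h^0(\cO(-K))\ge2$, some non-zero section of $\cO(-K)$ lifts to a section $s$ of $W$. The former vanishes on an integral curve $D$, because $d=1$. If $s$ vanished on $D$, it would define a map $\cO(D)\to W$ splitting the sequence. So the zero scheme of $s$ is finite, of length $c_2(W)=-K\cdot(2K+C)=0$. Therefore $W/\cO\cong\det W\cong\cO(K+C)$, that is, $\Phi(V)\cong\cO(K+C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ranktwo}]
\emph{Let $d\ge4$.} There are configurations of conics $\Delta_i$ with $[\Delta_i]=[\Gamma_i]$: take $\Gamma_i$ itself, or apply Lemma \ref{lem:toconics}. If $\Delta_2=\Delta_1$ we are done, and if $\Delta_2=-K-\Delta_1$ we apply Lemma \ref{lem:residual}. Otherwise $h_1\cdot h_2=1$ for all $h_i\in\Delta_i$ by Lemma \ref{lem:classes}(2), so $\bP_{\Delta_1}$ and $\bP_{\Delta_2}$ are mutually orthogonal. By Lemma \ref{lem:rules}(3), it suffices that one of the two classes has three blocks. If some $\Gamma_i$ consists of lines, this holds by Lemma \ref{lem:toconics}. If not, $X$ is the quadric with both rulings invariant, by Lemma \ref{lem:classes}(3), and $\bA=\langle\cO(-h_1-h_2),\cO(-h_1),\cO(-h_2)\rangle$.

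\emph{Let $d=3$.} The map $C\mapsto-K-C$ exchanges lines and conics. If $\Gamma_1$ has one element, then $-K-\Gamma_1$ is another extremal configuration, so it is $\Gamma_2$ and Lemma \ref{lem:residual} applies. Otherwise $\Gamma_1$ consists of at least two lines, and Lemma \ref{lem:toconics} provides $\Delta$. Then $-K-\Delta$ is a configuration of lines. It differs from $\Gamma_1$, since $h\cdot(-K-h)=2$ for $h\in\Delta$. Hence it is $\Gamma_2$, and $[\Gamma_1]=[\Delta]=[\Gamma_2]$.

\emph{Let $d\le2$.} The map $\sigma(D)=-\frac{2\deg D}{d}K-D$ is an isometry of $\Pic X$ commuting with $G$, and its fixed classes are the multiples of $K$. So $\sigma(\Gamma_1)$ is an extremal configuration. The sum of the members of $\Gamma_1$ is non-zero and has non-positive square, so it is not fixed by $\sigma$. Hence $\sigma(\Gamma_1)=\Gamma_2$, and Lemma \ref{lem:residual} applies with $m=2\deg C/d$ for $C\in\Gamma_1$.
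\end{proof}

This completes the proof of Theorem \ref{thm:main}(1).

\subsection{Atomic theory for surfaces: explicit form and subgroups}\label{sec:explicit}

The next statement corresponds to \cite[Lemma 3.16]{ESS}.

\begin{proposition}\label{prop:standard}
Let the $G$-surface $X$ be $\PP^2$, the quadric, or a del Pezzo surface of degree $6$ or $5$. Then $\cS_G(X)\in\cA_G(X)$.
\end{proposition}

\begin{proof}
If $\rho^G(X)=1$, then $\cS_G(X)$ is the SOD of the chain $X\to\Spec\kk$, by \eqref{eq:count}. If $X$ is the quadric and $\rho^G(X)=2$, it is the SOD of a chain $X\to\PP^1\to\Spec\kk$.

In the remaining cases, Lemma \ref{lem:classes}(4) gives a $G$-morphism $f\colon X\to Y$ which blows up $n\ge1$ distinct points on a surface $Y$ already treated. So $\cA_G(X)$ contains a refinement of $\langle\bK,f^*\cS(Y)\rangle$ into blocks, where $\bK=\ker f_*$. We claim that $\langle\bK,f^*\cS(Y)\rangle$ can be mutated, keeping $\cO$ last, so that some of its components together generate $\bH_X$. We use Lemma \ref{lem:blowup} and its notation.
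\begin{itemize}
\item If $Y=\PP^2$, use \eqref{eq:plane}.
\item If $Y$ is the quadric, the new conics are $h_1+h_2-E$ for $n=2$, and the $h_1+h_2-E+E_i$ for $n=3$. Take the third or the fourth pair of the lemma respectively, with $\cL=\cO(-h_1-h_2)$.
\item If $Y$ has degree $6$, the new conics are $H_1-E$ and $H_2-E$. Mutate $\bR_Y$ to the left through $\bK$.
\end{itemize}
Mutating the other components of $\cO^\perp$ to the left, we obtain a refinement of $\cS(X)$. By \ref{M2}, $\cA_G(X)$ contains a refinement of $\cS(X)$ into blocks, which must be $\cS_G(X)$.
\end{proof}

\begin{proposition}\label{prop:splits}
Let $\pi\colon X\to B$ be a two-dimensional Mori fibre space. Then $\ker\pi_*$ splits if and only if $K^2\ge5$. In that case either $X$ is as in Proposition \ref{prop:standard}, or $\pi$ is a $\PP^1$-bundle over $\PP^1$ and $\cA_G(X)$ contains
\begin{equation}\label{eq:hirzebruch}
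\langle\cO(-s-h),\ \cO(-s),\ \cO(-h),\ \cO\rangle,
\end{equation}
where $h$ is a fibre and $s$ is a section of minimal square.
\end{proposition}

\begin{proof}
Let $K^2\ge5$. If $B$ is a point, use Lemma \ref{lem:classes}(4) and \eqref{eq:count}. If $B$ is a curve, use Lemma \ref{lem:conicbundle}. For a $\PP^1$-bundle, $G$ fixes $K$ and $h$, hence all of $\Pic X$, and the projective bundle formula gives \eqref{eq:hirzebruch}. In degree $6$ or $5$, the SOD $\cS_G(X)$ has four blocks. We can order them so that the last two generate $\pi^*\Db(\PP^1)$, and then the first two split $\ker\pi_*$.

Now let $K^2\le4$, and suppose that $\ker\pi_*=\langle\bP,\bQ\rangle$ for blocks with generators $P_1,\dots,P_a$ and $Q_1,\dots,Q_b$. Forgetting the action, factor $\pi$ through a conic bundle $X\to C$, and factor the latter through a $\PP^1$-bundle over $C$. By Orlov's formula, $\ker\pi_*$ has an admissible subcategory which is equivalent to $\Db(C)$ and contains a line bundle. As $\rK_0(\ker\pi_*)$ is free, $\Pic C$ has no torsion, so $C=\PP^1$. Hence $X\to C$ has $8-K^2\ge4$ singular fibres $E_i+E_i'$. Let $e_i,e_i'\in\rK_0(\ker\pi_*)$ be the classes of $\cO_{E_i}(-1)$ and $\cO_{E_i'}(-1)$.

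The invariant homomorphism $\nu=(\rk,-K\cdot c_1)\colon\rK_0(\ker\pi_*)\to\ZZ^2$ has rank two, as the line bundle and $e_1$ show. It is constant on the generators of each block. Therefore $\ker\nu$ consists of the classes $\sum x_i[P_i]+\sum y_j[Q_j]$ with $\sum x_i=\sum y_j=0$. On classes of rank zero the Euler form is $\chi(v,w)=-c_1(v)\cdot c_1(w)$, which is symmetric. So $(\ker\nu,\chi)$ is the root lattice $A_{a-1}\oplus A_{b-1}$.

In this lattice no root pairs non-trivially with three mutually orthogonal roots, since these have disjoint supports. But the root $e_2-e_3$ pairs non-trivially with the mutually orthogonal roots $e_1-e_2$, $e_3-e_4$ and $e_3-e_4'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \ref{M2}, it suffices to refine one SOD in $\cA_G(X)$. We use induction on the Picard rank. If $K_X$ is nef, there is nothing to prove. Otherwise let $f\colon X\to Y$ be an MMP contraction for $G$.

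Suppose that $\ker f_*$ does not split. Since $f$ is a rational derived contraction for $G'$, there is an SOD $\cK$ of $\ker f_*$ such that $\langle\cK,f^*\cB'\rangle\in\cA_{G'}(X)$ for all $\cB'\in\cA_{G'}(Y)$. By induction we can choose $\cB'$ refining some $\cB\in\cA_G(Y)$. The result refines $\langle\ker f_*,f^*\cB\rangle\in\cA_G(X)$.

If $\ker f_*$ splits, then $f$ is a two-dimensional Mori fibre space and Proposition \ref{prop:splits} applies. Either \eqref{eq:hirzebruch} is atomic for both groups, or $\cS_G(X)$ and its refinement $\cS_{G'}(X)$ are atomic for $G$ and $G'$ respectively.
\end{proof}

\begin{remark}\label{rem:comparison}
The atomic decompositions of \cite{ESS} are obtained by adding the kernels of blow-ups of orbits either to $\Db(X)$ with $K_X$ nef, or to a standard decomposition of a Mori fibre space \cite[Definition 4.21]{ESS}. The standard decomposition is $\cS_G(X)$ or \eqref{eq:hirzebruch} when $K^2\ge5$, and it leaves $\ker\pi_*$ whole when $K^2\le4$. By Propositions \ref{prop:standard} and \ref{prop:splits}, the two theories coincide. For quartic del Pezzo surfaces and for conic bundles in characteristic different from $2$, Elagin \cite{El26} proves the stronger fact that the unsplit kernels have no non-trivial invariant SOD at all.
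\end{remark}

\subsection{Atomic theory over perfect fields}\label{sec:perfect}

Now let $\kk$ be perfect. Varieties are assumed geometrically connected, and $G$ acts on them $\kk$-linearly, with finite orbits on $N_1$. A morphism is a rational derived contraction if it becomes one over $\bar\kk$. The group $G\times\Gal(\bar\kk/\kk)$ fixes an ample class on $X_{\bar\kk}$, so by the Hodge index theorem it acts on $N_1(X_{\bar\kk})$ through a finite group. The descent argument below is standard, cf.\ \cite{El12,AB} and \cite[Theorem 4.15]{ESS}.

\begin{theorem}\label{thm:perfect}
The atomic decompositions of the varieties $X_{\bar\kk}$ for the group $G\times\Gal(\bar\kk/\kk)$ descend to a $G$-atomic theory over $\kk$. An atomic decomposition can be refined to an atomic one after passing to a subgroup of $G$, and also after an algebraic extension of $\kk$.
\end{theorem}

\begin{proof}
Let $\langle\bB_1,\dots,\bB_n\rangle$ be a Galois invariant SOD of $\Db(X_{\bar\kk})$. Put $\bA_i=\{F\in\Db(X)\mid F_{\bar\kk}\in\bB_i\}$. These subcategories are thick, and they are semi-orthogonal by flat base change. The category they generate is thick as well, since an idempotent splits the functorial filtration of an object. For $F\in\Db(X)$, the filtration of $F_{\bar\kk}$ is defined over a finite Galois extension $\LL/\kk$. Pushing it forward from $X_\LL$ to $X$, we get a filtration of $F^{\oplus[\LL:\kk]}$. Over $\bar\kk$ its factors are sums of conjugates of the original factors, so they lie in the $\bA_i$. Hence $\Db(X)=\langle\bA_1,\dots,\bA_n\rangle$.

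This descent preserves $G$-invariance and refinements. By \ref{M1} it commutes with mutations, so it takes a mutation class onto a mutation class. It commutes with pull-back along a rational derived contraction $f$, because $f_*$ and the map $f^*f_*F\to F$ commute with base change. So Theorem \ref{thm:main} gives a $G$-atomic theory over $\kk$, compatible with subgroups.

Finally, let $\LL/\kk$ be any algebraic extension. Every object of $\Db(X_\LL)$ is a direct summand of one coming from $X$. Hence the thick subcategories generated by the $(\bA_i)_\LL$ form an SOD. It is contained term by term in the descent of $\langle\bB_1,\dots,\bB_n\rangle$ to $\LL$, and so equals it. It remains to apply Theorem \ref{thm:main}(2) to the subgroup $G\times\Gal(\bar\kk/\LL)$.
\end{proof}

\end{document}
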